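\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Problem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bu}{\bar{u}}

\title{Gray codes for multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1987, Lucas proved that the triangulations of a convex polygon can be listed cyclically, flipping one edge at a time.
We extend this theorem to $k$-triangulations, the maximal sets of edges in which no $k+1$ edges cross pairwise.
We show that the flip graph on $k$-triangulations of an $n$-gon has a Hamilton cycle whenever it has at least three vertices, and we prove the same for centrally symmetric $k$-triangulations.
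Equivalently, the multi-associahedra of types~$A$ and~$B$ are Hamiltonian for all parameters.
The proof uses the zigzag method, with its usual paths replaced by $k$-dimensional grid-like graphs.
It yields a Gray code for $k$-triangulations that can be computed with polynomial delay and space, or in constant average time for fixed~$k$.
\end{abstract}

\maketitle

\section{Introduction}

English bell ringers of the seventeenth century knew how to ring a set of bells in every possible order, exchanging only two neighboring bells from one round to the next.
Today such a listing is called a \emph{combinatorial Gray code}.
The objects to be listed are the vertices of a \emph{flip graph}, whose edges record the permitted local changes, and a Gray code is a Hamilton path or cycle in this graph; see the survey~\cite{Mue}.
A central example is the graph of the associahedron, which is the flip graph on triangulations of a convex polygon.
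Lucas~\cite{Luc} showed that it has a Hamilton cycle, and Hurtado and Noy~\cite{HN} gave a shorter proof.

\subsection{The zigzag method}

The method of the bell ringers, now named after Steinhaus, Johnson, and Trotter, sweeps the largest entry back and forth through a listing of the shorter permutations.
Savage, Squire, and West~\cite{SSW} applied it to acyclic orientations of chordal graphs, and Hartung, Hoang, M\"utze, and Williams~\cite{HHMW} developed it into a general framework.

Our starting point is the form of this argument used by Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHMMM}.
Deleting a simplicial vertex maps each object to a smaller one.
The objects with a common image form a path in the flip graph, called a \emph{rail}.
The rails over two adjacent smaller objects form a \emph{ladder}, in which the two first vertices are adjacent and so are the two last vertices.
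Hence a Hamilton path on the smaller objects can be lifted, by running through the rails in alternating directions.
The same structure is present in the work of Hurtado and Noy, in supersolvable hyperplane arrangements~\cite{BCMMM}, and in 2-associahedra~\cite{BHP}.

\subsection{From triangulations to multitriangulations}

An \emph{edge} of a convex $n$-gon is any segment between two of its vertices.
A \emph{$(k+1)$-crossing} is a set of $k+1$ edges that cross pairwise, and a \emph{$k$-triangulation} is a maximal set of edges containing no $(k+1)$-crossing.
A \emph{flip} turns one $k$-triangulation into another by removing one edge and adding one edge.
We write $G_{n,k}$ for the resulting flip graph, where $n\geq 2k+1$.
For $k=1$ this is the graph of the associahedron.

Multitriangulations originate in work of Capoyleas and Pach~\cite{CP}.
The graph $G_{n,k}$ is connected and $k(n-2k-1)$-regular~\cite{Nak,DKM}, and its vertices are counted by a determinant of Catalan numbers~\cite{Jon}.
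It is the dual graph of a simplicial sphere known as the \emph{multi-associahedron}; see~\cite{PS}.

\subsection{From multitriangulations to Coxeter groups}

A $k$-triangulation of a regular $2n$-gon is \emph{symmetric} if it is invariant under the half-turn~\cite{SW}.
The \emph{orbit} of an edge consists of the edge and its image under the half-turn.
A flip between symmetric $k$-triangulations removes one orbit and adds one orbit, and we write $G^B_{n,k}$ for this flip graph, where $n\geq k+1$.
For $k=1$ it is the graph of the cyclohedron.
Ceballos, Labb\'e, and Stump~\cite{CLS} defined \emph{multi-cluster complexes} for all finite Coxeter groups.
Those of types~$A_{n-2k-1}$ and~$B_{n-k}$ have the dual graphs $G_{n,k}$ and~$G^B_{n,k}$, respectively.

\begin{open}
\label{prob}
Do all graphs $G_{n,k}$ and $G^B_{n,k}$ with at least three vertices have a Hamilton cycle?
\end{open}

For $k=1$ the answer is yes, by Lucas~\cite{Luc} in type~$A$ and by Manneville and Pilaud~\cite{MP} in type~$B$.
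The graphs $G_{2k+2,k}=G^B_{k+1,k}$ are complete graphs on $k+1$ vertices.
The graphs $G_{2k+3,k}$ and $G^B_{k+2,k}$ are dual graphs of cyclic polytopes~\cite{PS,CLS}, so they are Hamiltonian by a theorem of Klee~\cite{Kle}.
We know of no published result, even on Hamilton paths, for any other infinite family of parameters.

\subsection{Our results}

\subsubsection{Hamilton cycles}

We answer Problem~\ref{prob} affirmatively for all $n$ and~$k$, both in type~$A$ (Theorem~\ref{thm:A} in Section~\ref{sec:A}) and in type~$B$ (Theorem~\ref{thm:B} in Section~\ref{sec:B}).
The cycles are constructed explicitly.
For $k\geq 2$, the only outside result we need is the formula for the number of edges of a $k$-triangulation.
We make no claim about multi-cluster complexes of other types.

\subsubsection{Efficient generation algorithms}

The greedy flip algorithm of Pilaud and Pocchiola~\cite{PP} generates all $k$-triangulations in polynomial time per object.
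It explores a spanning tree of~$G_{n,k}$, so it does not produce a Gray code.
We give an algorithm that follows a Hamilton path of~$G_{n,k}$, with delay and space polynomial in~$n$ even if $k$ is part of the input.
For fixed~$k$ it can also be implemented in time~$\cO(1)$ per flip on average (Theorem~\ref{thm:algo}).

\subsection{Zigzagging along rails that are not paths}

In a $k$-triangulation, the part of the simplicial vertex is played by a window of $k+1$ consecutive vertices, which we contract to $k$ vertices.
This operation is due to Nakamigawa~\cite{Nak} and Jonsson~\cite{Jon}, and Pilaud and Santos~\cite[Sec.~7]{PS} describe it as flattening a star polygon.
We keep the name `rail' for the set of all $k$-triangulations with the same contraction.

For $k\geq 2$ a rail is no longer a path.
Its elements are the increasing $k$-tuples in a product of $k$ chains.
Changing one entry of a tuple by one step gives a bipartite graph that may be far from balanced, so these flips alone do not suffice.
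Our key observation is that the $k$ chains interlace (Lemma~\ref{lem:inter}).
This forces additional flips that move several entries at once, and these create triangles where the parity has to be corrected.
As a consequence, every rail has a Hamilton path from its smallest to its largest element (Lemma~\ref{lem:shift}), which is what the zigzag method needs.

To close the resulting path to a cycle, we sometimes traverse one ladder in an exceptional way.
This device goes back to Hurtado and Noy~\cite{HN}, and it was formalized by Backman, Hoang, and Poliakova~\cite{BHP} under the name \emph{phase-switching edge}.

\section{Interlacing sequences}
\label{sec:inter}

In this section we construct Hamilton paths in a family of graphs that will turn out to contain all rails.

\subsection{Hamilton paths in prisms}

The \emph{prism} over a graph~$X$ has the vertices $(0,x)$ and $(1,x)$ for $x\in X$.
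Each of its two \emph{sides} is a copy of~$X$, and the sides are joined by the \emph{rungs} $(0,x)(1,x)$.
The following facts are elementary.

\begin{lemma}
\label{lem:prism}
Let $X$ be a graph with a Hamilton path $x_1,\ldots,x_p$.
The prism over~$X$ has the following Hamilton paths.
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item If $i\neq j$ or $i=j\in\{1,p\}$, a path from one of $(0,x_i)$ and $(1,x_i)$ to~$(1,x_j)$.
\item If $j$ is odd or $x_1,\ldots,x_j$ induce a non-bipartite graph, a path from $(0,x_1)$ to~$(1,x_j)$.
\item For every edge $zz'$ of~$X$, a path from $(0,x_1)$ to one of $(1,z)$ and~$(1,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{U-turn} from $x_i$ to~$x_j$ follows the given path from $x_i$ to~$x_j$ on one side, crosses the rung at~$x_j$, and returns to~$x_i$ on the other side.
A \emph{snake} through $x_i,\ldots,x_j$ crosses the rungs at these vertices one after the other.

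(i) If $i<j$, take a U-turn from $x_i$ to~$x_1$, a snake through $x_{i+1},\ldots,x_{j-1}$, and a U-turn from $x_j$ to~$x_p$.
One of the two possible starting sides leads to~$(1,x_j)$.
The case $i>j$ is symmetric, and for $i=j\in\{1,p\}$ a single U-turn suffices.

(ii) Start at $(0,x_1)$, and take a snake through $x_1,\ldots,x_{j-1}$ and a U-turn from $x_j$ to~$x_p$.
If $j$ is odd, this ends at~$(1,x_j)$.
Otherwise there is an edge $x_hx_i$ with $h<i\leq j$ and $i-h$ even.
Replace the snake through $x_h,\ldots,x_{i-1}$ by a U-turn from $x_h$ to~$x_{i-1}$, followed by a copy of the edge~$x_hx_i$.
We now reach~$x_i$ on the opposite side, so the path ends at~$(1,x_j)$.

(iii) Let the edge be $x_hx_i$ with $h<i$.
If $h$ or $i$ is odd, apply~(ii) to that index.
Otherwise the edge closes an odd cycle on $x_h,\ldots,x_i$, and (ii) applies with $j=i$.
\end{proof}

\subsection{Shift graphs}

A sequence $N=(N_1,\ldots,N_k)$ of nonempty finite sets of integers is \emph{interlacing} if it satisfies the following conditions:
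\begin{enumerate}[label=(I\arabic*),leftmargin=10mm,noitemsep]
\item $\max N_1<\cdots<\max N_k$;
\item if $i<k$, if $a<a'$ are consecutive elements of~$N_i$, and if $N_{i+1}$ contains some~$x$ with $a<x\leq a'$, then $a'\in N_{i+1}$.
\end{enumerate}
If an interval~$I$ meets~$N_i$, then $(N_i\cap I,N_{i+1},\ldots,N_k)$ is again interlacing.

For $x\in N_i$ with $x<\max N_i$, let $\sigma_i(x)$ be the next larger element of~$N_i$.
The \emph{shift graph} $F(N)$ has as vertices all tuples $t=(t_1,\ldots,t_k)$ with $t_i\in N_i$ and $t_1<\cdots<t_k$.
Let $i\leq j$, and suppose that $\sigma_l(t_l)=t_{l+1}$ for all $i\leq l<j$.
The \emph{shift} of the entries $i,\ldots,j$ replaces $t_l$ by $\sigma_l(t_l)$ for all $i\leq l\leq j$.
Two vertices of~$F(N)$ are adjacent if one is obtained from the other by a shift.

The \emph{bottom} vertex has $t_1=\min N_1$, and each further entry is as small as possible.
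The \emph{top} vertex is $(\max N_1,\ldots,\max N_k)$.
Both exist by~(I1).
A vertex~$t$ is \emph{high} if $t_1=\max N_1$ and every other entry~$t_i$ is one of the two largest elements of~$N_i$.

\begin{lemma}
\label{lem:shift}
For every interlacing sequence~$N$, the graph $F(N)$ has a Hamilton path from the bottom vertex to a high vertex.
\end{lemma}

For $N=(\{1,2,3\},\{2,3,4\})$ our construction gives the path $12,23,13,14,24,34$.
The 4-cycle $F(\{1,2\},\{3,4\})$ shows that `high' cannot be replaced by `top' in general.
If $N_i=\{i,\ldots,i+d\}$ for all~$i$, then the vertices are all $k$-subsets of $\{1,\ldots,k+d\}$, and such a path is given by the Gray code of Eades and McKay~\cite{EM} on the complementary subsets.

\begin{proof}
We use induction on~$k$, and for fixed~$k$ on~$|N_1|$.
For $k=1$ the graph is a path, so let $k\geq 2$.
For an interval~$I$, write $M(I):=F(N_2\cap I,N_3,\ldots,N_k)$.
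Let $a_1<a_2<\cdots$ be the elements of~$N_1$.
If $|N_1|=1$, then $F(N)$ is a copy of $M((a_1,\infty))$, and the claim holds by induction.

Now let $|N_1|\geq 2$ and $X:=M((a_2,\infty))$.
By induction, $X$ has a Hamilton path $x_1,\ldots,x_p$ from its bottom vertex to a high vertex.
We partition the vertices of~$F(N)$ into
\[
A:=\{a_1\}\times M((a_1,a_2]),\qquad Y:=\{a_1,a_2\}\times X,\qquad R:=\{t\mid t_1>a_2\},
\]
where $A$ and~$R$ may be empty.
The set~$Y$ carries the prism over~$X$, with $a_1$ as side~0 and $a_2$ as side~1.

If $R\neq\emptyset$, let $z=(z_2,\ldots,z_k)\in X$ be the bottom vertex of $M((a_3,\infty))$.
By induction, $R$ has a Hamilton path from $(a_3,z)$ to a high vertex of~$F(N)$.
Hence it suffices to find a Hamilton path of $A\cup Y$ that starts at the bottom vertex of~$F(N)$ and ends at a neighbor of~$(a_3,z)$.
One such neighbor is~$(a_2,z)$.
If $R=\emptyset$, the path has to end at a high vertex instead.

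\textbf{Case 1:} $A\neq\emptyset$.
Then $A$ contains the bottom vertex of~$F(N)$, and $a_2\in N_2$ by~(I2).
By induction, $A$ has a Hamilton path from this vertex to a vertex~$t$ such that $t_1=a_1$, $t_2=a_2$, and $t_i$ is one of the two largest elements of~$N_i$ for all $i\geq 3$.

Let $j\geq 2$ be the smallest index such that $j=k$ or $\sigma_j(t_j)\neq t_{j+1}$.
For $2\leq l\leq j$ we have $t_l\in N_{l-1}$, so $\sigma_l(t_l)$ exists by~(I1).
We claim that $\sigma_j(t_j)<t_{j+1}$ if $j<k$.
Otherwise $t_j<t_{j+1}<\sigma_j(t_j)$, so $\sigma_j(t_j)\in N_{j+1}$ by~(I2).
Then $\sigma_j(t_j)<\max N_{j+1}$ are two elements of~$N_{j+1}$ above~$t_{j+1}$, a contradiction.
It follows that
\[
w:=\big(\sigma_2(t_2),\ldots,\sigma_j(t_j),t_{j+1},\ldots,t_k\big)
\]
is a vertex of~$X$.
Shifting the entries $2,\ldots,j$ of~$t$ gives $(a_1,w)$, and shifting the entries $1,\ldots,j$ gives $(a_2,w)$.
So we may enter~$Y$ at either end of the rung at~$w$.

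If $R=\emptyset$, then Lemma~\ref{lem:prism}~(i) takes us through~$Y$ to the high vertex~$(a_2,x_p)$.
If $R\neq\emptyset$, it takes us to~$(a_2,z)$.
The lemma applies even if $z=w$, because then $z$ and~$x_1$ have the same first entry $\sigma_2(a_2)$, and so $z=x_1$.

\textbf{Case 2:} $A=\emptyset$.
Then the bottom vertex of~$F(N)$ is~$(a_1,x_1)$.

Suppose first that $R=\emptyset$.
If $p=1$, then $F(N)$ is a single rung and we are done.
Otherwise apply Lemma~\ref{lem:prism}~(iii) to an edge of~$X$ at its top vertex.
A shift changes each entry by at most one step, so both possible end vertices of the path are high.

Suppose now that $R\neq\emptyset$.
If $z=x_1$, apply Lemma~\ref{lem:prism}~(ii) with $j=1$.
Otherwise $N_2$ meets $(a_2,a_3]$, so $a_3\in N_2$ by~(I2), and $z_2=\sigma_2(a_3)$.
Thus $z':=(a_3,z_3,\ldots,z_k)$ is a neighbor of~$z$ in~$X$.
Shifting the first two entries of $(a_2,z')$ gives~$(a_3,z)$.
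So both $(a_2,z)$ and $(a_2,z')$ are neighbors of~$(a_3,z)$, and Lemma~\ref{lem:prism}~(iii) completes the proof.
\end{proof}

\section{Multitriangulations}
\label{sec:A}

In this section we identify the rails of~$G_{n+1,k}$ with shift graphs.
From this we derive our first main result (Theorem~\ref{thm:A} below) and the generation algorithm (Theorem~\ref{thm:algo} below).

\subsection{Preliminaries}

The \emph{length} of an edge is the cyclic distance between its endpoints.
An edge of length at most~$k$ lies in no $(k+1)$-crossing, so it belongs to every $k$-triangulation.

\begin{theorem}[{\cite{CP,Nak,DKM}; see \cite[Cor.~4.4]{PS}}]
\label{thm:size}
For $n\geq 2k+1$, a set of edges of the $n$-gon without a $(k+1)$-crossing has at most $k(2n-2k-1)$ elements, with equality if and only if it is a $k$-triangulation.
\end{theorem}

Let $P$ be an $n$-gon with $n\geq 2k+1$, and put $m:=n-k$.
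We choose $k$ consecutive vertices $u_1,\ldots,u_k$, called the \emph{window}.
The remaining \emph{outer} vertices are labeled $1,\ldots,m$, continuing in the same cyclic order.
Let $P^+$ be the $(n+1)$-gon with vertices $s_0,\ldots,s_k,1,\ldots,m$.
Its window is $s_0,\ldots,s_k$.

In both polygons, edges inside the window have length at most~$k$.
Edges from distinct window vertices, taken in order, to outer vertices $x_1,\ldots,x_p$ cross pairwise if and only if $x_1<\cdots<x_p$.
An edge between outer vertices $y<y'$ crosses all of them if and only if $y<x_1$ and $x_p<y'$.

For a $k$-triangulation~$T$ of~$P$, we define $N(T):=(N_1,\ldots,N_k)$ by
\[
N_i:=\{x\mid i\leq x\leq m-k+i \text{ and } u_ix\in T\},
\]
and we write $F(T):=F(N(T))$.
The edges from $u_i$ to~$i$ and to $m-k+i$ have length~$k$, so
\begin{equation}
\label{eq:minmax}
\min N_i=i\quad\text{and}\quad\max N_i=m-k+i.
\end{equation}
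Any increasing $k$-tuple of outer vertices satisfies $i\leq t_i\leq m-k+i$.
Hence $F(T)$ consists of all increasing tuples~$t$ with $u_it_i\in T$ for all~$i$.
In particular, it always contains the three \emph{corners}
\[
\bot:=(1,\ldots,k),\qquad \gamma:=(1,m-k+2,\ldots,m),\qquad \top:=(m-k+1,\ldots,m).
\]

\begin{lemma}
\label{lem:inter}
The sequence $N(T)$ is interlacing.
\end{lemma}

\begin{proof}
Condition~(I1) follows from~\eqref{eq:minmax}.
Suppose that (I2) fails for $a<a'$ in~$N_i$.
Let $b$ be the largest element of~$N_{i+1}$ in $(a,a']$.
Then $b<a'$ and $u_ib\notin T$.
As $T$ is maximal, it contains $k$ pairwise crossing edges that all cross~$u_ib$.
Going around the polygon from~$u_i$, each of them has its first endpoint before~$b$ and its second endpoint after~$b$.

If none of these edges is incident with~$u_{i+1}$, then they form a $(k+1)$-crossing with $u_{i+1}b\in T$.
So one of them is an edge~$u_{i+1}y$.
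By the choice of~$b$, the vertex~$y$ comes after~$a'$.
Since $u_{i+1}$ is the earliest of the first endpoints, $y$ is the earliest of the second endpoints.
Hence all $k$ edges cross $u_ia'\in T$, a contradiction.
\end{proof}

\subsection{Inflations, rails, and ladders}

For $t\in F(T)$, the \emph{inflation} $T^t$ is the following set of edges of~$P^+$.
It contains all edges inside the window and all edges of~$T$ between outer vertices.
For every edge $u_ix\in T$ with $x$ outer, it contains the \emph{low copy} $s_ix$ if $x\leq t_i$, and the \emph{high copy} $s_{i-1}x$ if $x\geq t_i$.
So only the edges $u_it_i$ have two copies.
As $t$ is increasing, copies of different edges are different.

The next lemma is known; see \cite[Sec.~7]{PS}.
We include a proof because we need the inverse map explicitly.

\begin{lemma}
\label{lem:bij}
The map $(T,t)\mapsto T^t$ is a bijection from the pairs of a $k$-triangulation~$T$ of~$P$ and a tuple $t\in F(T)$ to the $k$-triangulations of~$P^+$.
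\end{lemma}

\begin{proof}
We have $|T^t|=|T|+2k$, since $k$ edges are doubled and the window gains $k$ edges.
Consider two crossing edges $s_ix$ and $s_{i'}x'$ of~$T^t$, where $i<i'$ and $x<x'$.
They are copies of edges $u_rx$ and $u_{r'}x'$ with $r\leq i+1\leq i'\leq r'$.
If $r=r'$, then $x\geq t_r\geq x'$, which is impossible.
So the original edges cross as well, and a $(k+1)$-crossing in~$T^t$ would give one in~$T$.
By Theorem~\ref{thm:size}, $T^t$ is a $k$-triangulation.

Conversely, let $U$ be a $k$-triangulation of~$P^+$.
Put $t_0:=0$ and $t_{k+1}:=m+1$, and define
\begin{equation}
\label{eq:flat}
t_{i+1}:=\min\{x\text{ outer}\mid x>t_i \text{ and } s_ix\in U\}\qquad\text{for } i=0,\ldots,k-1.
\end{equation}
The edge from $s_i$ to $m-k+i+1$ has length~$k$.
By induction, $t_{i+1}$ therefore exists and is at most $m-k+i+1$.
The vertex~$s_k$ has no outer neighbor $x>t_k$, as otherwise $s_0t_1,\ldots,s_{k-1}t_k,s_kx$ would be a $(k+1)$-crossing.
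So every edge $s_ix\in U$ with $x$ outer is either \emph{low}, meaning $x\leq t_i$, or \emph{high}, meaning $x\geq t_{i+1}$.

We \emph{flatten} $U$ to a set~$T$ of edges of~$P$.
Each low edge $s_ix$ becomes $u_ix$, and each high edge $s_ix$ becomes $u_{i+1}x$.
We keep the edges between outer vertices and include all edges inside the window.
Only pairs of the form $s_{i-1}t_i$, $s_it_i$ can merge.
Hence $|T|\geq|U|-2k$, with equality only if $s_it_i\in U$ for all $i=1,\ldots,k$.

Suppose that $T$ has a $(k+1)$-crossing.
Let $u_{r_1}x_1,\ldots,u_{r_p}x_p$ be its edges at the window, in order.
Let $q$ be the largest index with $x_q\geq t_{r_q}$, and $q:=0$ if there is none.
For $l\leq q$, replace $u_{r_l}x_l$ by the edge from $s_{r_l-1}$ to $\max\{x_l,t_{r_l}\}$.
For $l>q$, replace it by $s_{r_l}x_l$.
All new edges belong to~$U$.
Their window endpoints increase strictly, and their outer endpoints increase strictly and lie in $[x_1,x_p]$.
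This gives a $(k+1)$-crossing in~$U$, a contradiction.

By Theorem~\ref{thm:size}, $T$ is a $k$-triangulation and $|T|=|U|-2k$.
It follows that $t=(t_1,\ldots,t_k)\in F(T)$ and $U=T^t$.
Finally, if we start from any inflation~$T^t$, then~\eqref{eq:flat} recovers~$t$ and flattening recovers~$T$.
\end{proof}

We call $\{T^t\mid t\in F(T)\}$ the \emph{rail} over~$T$, and we identify it with~$F(T)$.
The union of the rails over two adjacent $k$-triangulations is a \emph{ladder}.
A flip \emph{avoids} a set of vertices if no removed or added edge has an endpoint in this set.

\begin{lemma}
\label{lem:flips}
Let $T$ and $T'$ be $k$-triangulations of~$P$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item If $t'\in F(T)$ is obtained from $t\in F(T)$ by shifting the entries $i,\ldots,j$, then $T^{t'}$ is obtained from~$T^t$ by the flip that removes $s_{i-1}t_i$ and adds~$s_jt'_j$.
\item If $T$ and $T'$ differ in a flip and $t$ is a corner, then $T^t$ and $(T')^t$ differ in a flip.
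\item If $T$ and $T'$ differ in a flip that avoids the window, then $N(T)=N(T')$, and for every $t\in F(T)$ the inflations $T^t$ and $(T')^t$ differ in this same flip.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $i=j$, then the edge $u_it_i$ loses its high copy, the edge $u_it'_i$ gains its low copy, and nothing else changes.
In general, we move the entries one at a time in the order $j,j-1,\ldots,i$, which keeps the tuple increasing.
For $l<j$, moving entry~$l$ adds the edge $s_lt_{l+1}$, which was removed in the preceding step.
Only the stated changes remain.

(ii) For a corner~$t$, the edges $u_it_i$ have length~$k$ and are not flipped.
So each flipped edge has exactly one image in the inflation, and this image depends only on~$t$.

(iii) Inflation does not change edges between outer vertices.
\end{proof}

\subsection{Hamilton cycles}
\label{sec:cycles}

By~\eqref{eq:minmax}, the bottom vertex of~$F(T)$ is~$\bot$.
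Its only high vertex is~$\top$, because $t_1=m-k+1$ forces all other entries.
So Lemmas~\ref{lem:shift}, \ref{lem:inter}, and~\ref{lem:flips}~(i) give a Hamilton path~$H(T)$ of the rail over~$T$ from $T^\bot$ to~$T^\top$.

Let $T_1,\ldots,T_q$ be a Hamilton path of~$G_{n,k}$, and write $\overleftarrow{H}$ for the reverse of a path~$H$.
By Lemmas~\ref{lem:bij} and~\ref{lem:flips}~(ii), the zigzag sequence
\begin{equation}
\label{eq:zigzag}
H(T_1),\ \overleftarrow{H}(T_2),\ H(T_3),\ \overleftarrow{H}(T_4),\ \ldots
\end{equation}
is a Hamilton path of~$G_{n+1,k}$.
If $T_1,\ldots,T_q$ is a Hamilton cycle and $q$ is even, then~\eqref{eq:zigzag} runs from $T_1^\bot$ to~$T_q^\bot$, so it is a Hamilton cycle.
If $q$ is odd, we look for a Hamilton path~$Q$ of the ladder over $T_1T_2$ from $T_1^\bot$ to~$T_2^\top$.
Given such a path, the sequence
\begin{equation}
\label{eq:switch}
Q,\ \overleftarrow{H}(T_3),\ H(T_4),\ \ldots,\ \overleftarrow{H}(T_q)
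\end{equation}
is a Hamilton cycle; compare \cite[Lemma~11]{BHP}.

We call a Hamilton cycle \emph{good} if one of its flips avoids some $k$ consecutive vertices of the polygon.

\begin{lemma}
\label{lem:step}
Let $k\geq 2$.
If $G_{n,k}$ has a good Hamilton cycle, then so does $G_{n+1,k}$.
\end{lemma}

\begin{proof}
Choose the window and the numbering $T_1,\ldots,T_q$ of the cycle so that the flip $T_1T_2$ avoids the window.
If $q$ is even, we use~\eqref{eq:zigzag}.

Let $q$ be odd.
By Lemma~\ref{lem:flips}~(iii), the ladder over $T_1T_2$ contains the prism over $F(T_1)$ as a spanning subgraph.
Put $a:=\sigma_1(1)$.
Since $2\in N_2$ and $1<2\leq a$, condition~(I2) gives $a\in N_2$.
Put $b:=\sigma_2(a)$.
The tuples that begin with $(1,a)$, $(1,b)$, and $(a,b)$ and agree with~$\top$ in all later entries form a triangle.
So $F(T_1)$ is not bipartite.
Lemma~\ref{lem:prism}~(ii), applied to $H(T_1)$ with $j=p$, gives the path~$Q$ needed in~\eqref{eq:switch}.

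In both cases the new cycle contains an edge $T_1^tT_2^t$ for some~$t$.
By Lemma~\ref{lem:flips}~(iii), this flip avoids $s_1,\ldots,s_k$.
\end{proof}

\begin{lemma}
\label{lem:start}
For $k\geq 2$, the graph $G_{2k+3,k}$ has a good Hamilton cycle.
\end{lemma}

\begin{proof}
Let $P$ be the $(2k+2)$-gon.
Each of its $k$-triangulations omits exactly one of the $k+1$ diameters, and any two differ in a flip.
Let $T_1$ omit the diameter at~$u_1$, let $T_2$ omit the diameter that misses the window, and let $T_3,\ldots,T_{k+1}$ be the others.
Then
\begin{equation}
\label{eq:start}
N_1=\{1,m-k+1\}\ \text{ for } T_1,\qquad N_i=\{i,i+1,\ldots,m-k+i\}\ \text{ for $T_2$ and all } i,
\end{equation}
and $m-k\geq 2$.
We construct a Hamilton cycle that contains a step in the rail over~$T_2$ which changes $t_1$ from 2 to~3 and changes no other entry.

If $k+1$ is even, we use~\eqref{eq:zigzag}.
The path $H(T_2)$ comes from Case~1 in the proof of Lemma~\ref{lem:shift}, with $R\neq\emptyset$.
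So it contains the required step, from $(2,z)$ to~$(3,z)$.

If $k+1$ is odd, we construct~$Q$ and use~\eqref{eq:switch}.
In each rail, the tuples with $t_1=1$ have a Hamilton path from $\bot$ to~$\gamma$, by Lemma~\ref{lem:shift} applied to $(N_2,\ldots,N_k)$.

In the rail over~$T_1$, this path misses only~$\top$.
Let $y$ be its penultimate vertex.
As $y\neq\gamma$, we have $y_2<m-k+2$.
So $\gamma$ arises from~$y$ by shifting the entries $2,\ldots,j$ for some~$j$.
Condition~(I2) gives $m-k+1\in N_2$, and hence $y_2=m-k+1=\sigma_1(1)$.
Therefore, shifting the entries $1,\ldots,j$ of~$y$ gives~$\top$.
As $\top$ is also adjacent to~$\gamma$, we can insert it between $y$ and~$\gamma$.
We obtain a Hamilton path of this rail from $T_1^\bot$ to~$T_1^\gamma$.

Next we move to $T_2^\gamma$ by Lemma~\ref{lem:flips}~(ii), and we follow the path through the tuples with $t_1=1$ backwards to~$\bot$.
Shifting all entries gives $(2,\ldots,k+1)$, which is the bottom vertex of $F(N_1\setminus\{1\},N_2,\ldots,N_k)$.
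Lemma~\ref{lem:shift} leads us through this graph to~$\top$, which completes~$Q$.
The last part uses a rung of the prism~$Y$ with $a_1=2$ and $a_2=3$, and this is the required step.

By Lemma~\ref{lem:flips}~(i), the required step removes the edge from $s_0$ to~2 and adds the edge from $s_1$ to~3.
It avoids the $k$ consecutive vertices $s_2,\ldots,s_k,1$.
\end{proof}

For example, for $k=2$ this construction lists the fourteen 2-triangulations of the heptagon as
\[
T_1\colon 12,13,34,14;\qquad T_2\colon 14,13,12,23,24,34;\qquad T_3\colon 34,24,14,12.
\]

For $k\geq 2$, the graph $G_{2k+2,k}$ is complete, and Lemmas~\ref{lem:step} and~\ref{lem:start} cover all larger~$n$.
Together with Lucas' theorem for $k=1$, we obtain our first main result.

\begin{theorem}
\label{thm:A}
For all $k\geq 1$ and $n\geq 2k+2$ with $(n,k)\neq(4,1)$, the flip graph $G_{n,k}$ on $k$-triangulations of a convex $n$-gon has a Hamilton cycle.
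\end{theorem}

\subsection{Efficient implementation}

We now iterate~\eqref{eq:zigzag}, starting from the unique $k$-triangulation of the $(2k+1)$-gon.
After each inflation we take $s_1,\ldots,s_k$ as the new window, and $s_0$ becomes the outer vertex~$m+1$.
The sequence $N(T^t)=(N'_1,\ldots,N'_k)$ is then given by
\begin{equation}
\label{eq:child}
N'_i=\{x\in N_i\mid x\leq t_i\}\cup\{x\in N_{i+1}\mid x\geq t_{i+1}\},
\end{equation}
where $N_{k+1}:=\{m+1\}$ and $t_{k+1}:=m+1$.

\medskip
\noindent\textbf{Algorithm Z} (\emph{Zigzag flips}).
For each level $\ell=2k+1,\ldots,n-1$, the algorithm maintains a $k$-triangulation $U_\ell$ of the $\ell$-gon, a vertex $t(\ell)$ of~$H(U_\ell)$, and a direction along this path.
The $k$-triangulation $U_{\ell+1}$ is the inflation of~$U_\ell$ by~$t(\ell)$.
\begin{enumerate}[label=\textbf{Z\arabic*.},leftmargin=10mm,noitemsep]
\item{} [Initialize] On every level, set $t(\ell)\gets\bot$ and let the direction be forward.
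\item{} [Visit] Visit~$U_n$.
\item{} [Select level] Find the largest~$\ell$ such that $t(\ell)$ can move in its current direction. Terminate if there is none.
\item{} [Flip] Move $t(\ell)$ by one step and reverse the directions on all larger levels. Update $U_{\ell+1},\ldots,U_n$ and return to~Z2.
\end{enumerate}
\medskip

In step~Z4, the tuples on the larger levels are $\bot$ or~$\top$, so they remain valid.

\begin{theorem}
\label{thm:algo}
For all $k\geq 1$ and $n\geq 2k+2$, Algorithm~Z follows a Hamilton path of~$G_{n,k}$.
It can be implemented in either of the following ways:
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item with delay and space bounded by a polynomial in~$n$ that does not depend on~$k$;
\item for fixed~$k$, reporting each flip in time $\cO(1)$ on average and using space $\cO(n^{k+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm produces the iterated sequence~\eqref{eq:zigzag}, which is a Hamilton path.

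(i) It suffices to convert in polynomial time between a tuple and its position on~$H(T)$.
The proof of Lemma~\ref{lem:shift} only involves sequences $(N_i\cap I,N_{i+1},\ldots,N_k)$ with $I$ an interval, and there are at most $km^2$ of them.
We process them in the order of the induction.
For each one we store the number of vertices, the last vertex of the path, and the constantly many indices that describe the snakes and U-turns in~$Y$.
A conversion then takes constantly many arithmetic operations and one recursive conversion, in $A$, $X$, or~$R$.
The data for each sequence can be computed from constantly many conversions for earlier sequences.
All numbers are at most~$2^m$, so the total time is polynomial.

(ii) On each level we store the sets~$N_i$ as sorted lists, and we store the whole path~$H(U_\ell)$.
This takes space $\cO(n^k)$ per level.
Every $x\in N_i$ occurs in the tuple $(1,\ldots,i-1,x,m-k+i+1,\ldots,m)$, so $|N_i|\leq|F(T)|$.
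Hence in time $\cO(|F(T)|)$ we can compute $N(T)$ from the previous level by~\eqref{eq:child}, and link each element of~$N_i$ to the first larger element of~$N_{i+1}$.

By induction on~$k$, the path~$H(T)$ can then be written down in time $\cO(|F(T)|)$.
Indeed, the paths in $A$ and~$X$ take time $\cO(|A|)$ and $\cO(|X|)$, the path in~$Y$ takes a further $\cO(|X|)$, and we continue with~$R$.
Each rail on each level is built once.

Let $q$ be the number of vertices of~$G_{n,k}$.
Every rail has at least two vertices, so $G_{\ell,k}$ has at most $q/2^{n-\ell}$ vertices.
Building all rails therefore takes time~$\cO(q)$.
A step on level~$\ell$ takes a further $\cO(n-\ell)$ time, which includes tracing the two flipped edges through the later inflations.
There are at most $q/2^{n-\ell-1}$ such steps, and summing over~$\ell$ gives~$\cO(q)$ again.
\end{proof}

\section{Centrally symmetric multitriangulations}
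\label{sec:B}

In this section we show that the rails of $G^B_{n+1,k}$ are shift graphs as well.
The argument of Section~\ref{sec:cycles} then yields our second main result (Theorem~\ref{thm:B} below).

\subsection{Symmetric inflations}

Let $n\geq k+1$, and denote the half-turn by a bar.
Let $P$ be the $2n$-gon with vertices
\[
u_1,\ldots,u_k,\ v_1,\ldots,v_{n-k},\ \bu_1,\ldots,\bu_k,\ \bar{v}_1,\ldots,\bar{v}_{n-k}.
\]
Let $P^+$ be the $(2n+2)$-gon in which the two windows are replaced by $s_0,\ldots,s_k$ and $\bs_0,\ldots,\bs_k$.
Unless stated otherwise, `outer' refers to the unbarred window.
We number the outer vertices of~$P^+$ by $1,\ldots,m$, where now $m=2n-k+1$.

For $i=1,\ldots,k$, let $\pi_i$ be the map from the outer vertices of~$P^+$ to those of~$P$ that fixes all $v_j$ and~$\bar{v}_j$ and satisfies
\[
\pi_i(\bs_j):=\begin{cases}\bu_{j+1}&\text{if } j<i,\\ \bu_j&\text{if } j\geq i.\end{cases}
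\]
Away from~$\bs_i$, the maps $\pi_i$ and $\pi_{i+1}$ agree and form an order-preserving bijection.
Moreover,
\begin{equation}
\label{eq:pi}
\pi_i(\bs_i)=\pi_i(\bs_{i-1})\quad\text{and}\quad\pi_{i+1}(\bs_i)=\pi_{i+1}(\bs_{i+1}).
\end{equation}
It follows that for every increasing tuple~$\tau$, the tuple $\pi(\tau):=(\pi_1(\tau_1),\ldots,\pi_k(\tau_k))$ is increasing.

For a symmetric $k$-triangulation~$T$ of~$P$ with $N(T)=(N_1,\ldots,N_k)$, we define $N^B_i:=\pi_i^{-1}(N_i)$ and $N^B(T):=(N_1^B,\ldots,N_k^B)$.
In words, the diameter $u_i\bu_i$ is counted twice if it is present.

\begin{lemma}
\label{lem:interB}
The sequence $N^B(T)$ is interlacing and satisfies~\eqref{eq:minmax}.
\end{lemma}

\begin{proof}
The minimum of~$N_i$ is the $i$th outer vertex of~$P$.
It comes before~$\bu_i$, so its preimage is the $i$th outer vertex of~$P^+$.
The maximum is treated symmetrically.
This proves~\eqref{eq:minmax} and~(I1).

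For~(I2), let $a<a'$ be consecutive in~$N^B_i$, and let $x\in N^B_{i+1}$ with $a<x<a'$.
By~\eqref{eq:pi} we have $a'\neq\bs_i$, as otherwise $a=\bs_{i-1}$ and there is no room for~$x$.
If $x=\bs_i$, we replace it by $\bs_{i+1}\in N^B_{i+1}$.
If $a=\bs_i$, we replace it by $\bs_{i-1}\in N_i^B$.
Now $a<x\leq a'$ all differ from~$\bs_i$, and the images of $a$ and~$a'$ are consecutive in~$N_i$.
So (I2) for $N(T)$ gives $a'\in N^B_{i+1}$.
\end{proof}

Let $\tau\in F(N^B(T))$ and $t:=\pi(\tau)$.
We first inflate the barred window of~$T$ by~$\bar{t}$, which gives a $k$-triangulation~$T^\circ$ of a $(2n+1)$-gon.
We claim that $u_i\tau_i\in T^\circ$ for all~$i$.
This is clear unless $t_i=\bu_j$ for some~$j$.
In this case the edge $u_i\bu_j$ has the copy $u_i\bs_j$ if $\bu_i\leq t_j$, and the copy $u_i\bs_{j-1}$ if $\bu_i\geq t_j$.
For $j<i$ we have $t_j<t_i<\bu_i$, for $j>i$ we have $t_j>t_i>\bu_i$, and for $j=i$ we have $t_j=\bu_i$.
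So the copies are exactly the edges from $u_i$ to $\pi_i^{-1}(t_i)$, which proves the claim.
We may therefore define the \emph{symmetric inflation}
\[
T^{[\tau]}:=(T^\circ)^\tau,
\]
which is a $k$-triangulation of~$P^+$ by Lemma~\ref{lem:bij}.

We need an explicit description of it.
Say that an edge $u_ix\in T$ with $x$ outer has the \emph{index}~$i$ if $x\leq t_i$, and the index $i-1$ if $x\geq t_i$.
The first inflation preserves the order of the neighbors of~$u_i$, because copies of different edges are different.
Hence the edges of $T^{[\tau]}$ that leave a window are the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=10mm,noitemsep]
\item An edge $u_ix$ with $x$ in neither window yields $s_ax$ for each of its indices~$a$. The edge $\bu_i\bar{x}$ yields the corresponding edges~$\bs_a\bar{x}$.
\item An edge $u_i\bu_j$ yields $s_a\bs_b$ for each index~$a$ of $u_i\bu_j$ and each index~$b$ of~$u_j\bu_i$, subject to~(S3).
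\item If $t_i=\bu_i$, then one of the four edges arising from $u_i\bu_i$ is omitted. It is $s_i\bs_i$ if $\tau_i=\bs_{i-1}$, and it is $s_{i-1}\bs_{i-1}$ if $\tau_i=\bs_i$.
\end{enumerate}
These rules commute with the half-turn, so $T^{[\tau]}$ is symmetric.

\begin{lemma}
\label{lem:bijB}
The map $(T,\tau)\mapsto T^{[\tau]}$ is a bijection from the pairs of a symmetric $k$-triangulation~$T$ of~$P$ and a tuple $\tau\in F(N^B(T))$ to the symmetric $k$-triangulations of~$P^+$.
\end{lemma}

\begin{proof}
Injectivity follows by applying Lemma~\ref{lem:bij} twice.
For surjectivity, let $U$ be a symmetric $k$-triangulation of~$P^+$.
Let $\tau$ be the tuple that~\eqref{eq:flat} assigns to its unbarred window, so that $\bar\tau$ is the tuple of the barred window.
Put $t:=\pi(\tau)$.
Flatten the unbarred window of~$U$ to obtain~$T^\circ$, and then flatten the barred window of~$T^\circ$ to obtain~$T$.

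We claim that the first flattening sends the edges $\bs_{i-1}\bar\tau_i$ and $\bs_i\bar\tau_i$ of~$U$ to $\bs_{i-1}\bar{t}_i$ and~$\bs_i\bar{t}_i$.
This is clear unless $\tau_i=\bs_j$ for some~$j$, in which case the two edges are $s_j\bs_{i-1}$ and~$s_j\bs_i$.
If $j<i$, then $\tau_j<\tau_i\leq\bs_{i-1}$, so both edges are high and $s_j$ becomes $u_{j+1}=\bar{t}_i$.
If $j\geq i$, then $\tau_{j+1}>\tau_i\geq\bs_i$, so both edges are low and $s_j$ becomes $u_j=\bar{t}_i$.
This proves the claim.

The first flattening weakly preserves the order of the neighbors of each~$\bs_b$.
Together with the claim, this shows that~\eqref{eq:flat} assigns the tuple~$\bar{t}$ to the barred window of~$T^\circ$.
It also shows that an edge is low with respect to this window in~$T^\circ$ if and only if its preimages are low in~$U$.
Consequently, $T$ arises from~$U$ by replacing every endpoint~$s_a$ as prescribed by~$\tau$, and every endpoint~$\bs_b$ as prescribed by~$\bar\tau$.
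This rule commutes with the half-turn, so $T$ is symmetric.
As $\bu_i\bar{t}_i\in T$, we get $t\in F(T)$.
Hence $\tau\in F(N^B(T))$ and $U=T^{[\tau]}$.
\end{proof}

\begin{lemma}
\label{lem:flipsB}
Lemma~\ref{lem:flips} holds for symmetric $k$-triangulations, with $N^B(T)$ in place of~$N(T)$, symmetric inflations in place of inflations, and orbits in place of edges.
\end{lemma}

\begin{proof}
(i) Suppose that only the entry $\tau_i$ changes, from $a$ to the next element~$b$ of~$N_i^B$.
If $\pi_i(a)=\pi_i(b)$, then $a=\bs_{i-1}$ and $b=\bs_i$.
By~(S3), the diameter $s_{i-1}a$ is exchanged for the diameter~$s_ib$.

Otherwise, the edge $u_i\pi_i(a)$ loses the index $i-1$, the edge $u_i\pi_i(b)$ gains the index~$i$, and all other indices stay the same.
If $u_i\pi_i(a)$ is not a diameter, then by (S1) and~(S2) the first change removes exactly the orbit of~$s_{i-1}a$.
If it is a diameter, then $a=\bs_i$, and of its three edges $s_i\bs_i$, $s_{i-1}\bs_i$, $s_i\bs_{i-1}$ only the first remains.
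Again the orbit of~$s_{i-1}a$ is removed.
In the same way, the second change adds exactly the orbit of~$s_ib$.
Shifts of several entries are composed of such steps, as in the proof of Lemma~\ref{lem:flips}.

(ii) If $\tau$ is a corner, then the edges $u_i\pi_i(\tau_i)$ have length~$k$.
So every longer edge has exactly one image under (S1) and~(S2), and this image depends only on~$\tau$.

(iii) A symmetric flip that avoids one window avoids both, so neither inflation affects it.
\end{proof}

\subsection{Hamilton cycles}

Combining the last three lemmas with the zigzag construction gives our second main result.

\begin{theorem}
\label{thm:B}
For all $k\geq 1$ and $n\geq k+1$ with $(n,k)\neq(2,1)$, the flip graph $G^B_{n,k}$ on centrally symmetric $k$-triangulations of a regular $2n$-gon has a Hamilton cycle.
\end{theorem}

\begin{proof}
For $k=1$, this is the graph of the associahedron of the $n$-cycle.
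It is Hamiltonian, since Manneville and Pilaud~\cite{MP} proved this for the associahedron of every graph with at least two edges.

Let $k\geq 2$.
The graph $G^B_{k+1,k}$ is complete on $k+1$ vertices.
The constructions~\eqref{eq:zigzag} and~\eqref{eq:switch} and the proof of Lemma~\ref{lem:step} rely only on~\eqref{eq:minmax} and Lemmas~\ref{lem:inter}, \ref{lem:bij}, and~\ref{lem:flips}.
Their symmetric versions are Lemmas~\ref{lem:interB}, \ref{lem:bijB}, and~\ref{lem:flipsB}.
So a good Hamilton cycle of $G^B_{n,k}$ yields one of~$G^B_{n+1,k}$, and it remains to find a good Hamilton cycle of~$G^B_{k+2,k}$.

Take $T_1,\ldots,T_{k+1}$ as in the proof of Lemma~\ref{lem:start}.
They are all symmetric, and $N^B(T_1)$ and $N^B(T_2)$ satisfy~\eqref{eq:start} with $m=k+3$.
That proof therefore gives a Hamilton cycle of $G^B_{k+2,k}$ with a step that changes only the first entry, from 2 to~3.
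The outer vertices 2 and~3 are now $\bs_0$ and~$\bs_1$, so this step exchanges the diameters $s_0\bs_0$ and~$s_1\bs_1$.
It avoids the $k$ consecutive vertices $s_2,\ldots,s_k,v_1$, and the cycle is good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP}
S.~Backman, H.~P.~Hoang, and D.~Poliakova.
Hamilton cycles on 2-associahedra via phase-switching edges.
arXiv:2612.03998, 2026.

\bibitem{BCMMM}
S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino, and T.~M\"utze.
Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements.
arXiv:2507.14327, 2025.

\bibitem{CP}
V.~Capoyleas and J.~Pach.
A Tur\'an-type theorem on chords of a convex polygon.
\emph{J. Combin. Theory Ser. B}, 56:9--15, 1992.

\bibitem{CHMMM}
J.~Cardinal, H.~P.~Hoang, A.~Merino, O.~Mi\v{c}ka, and T.~M\"utze.
Combinatorial generation via permutation languages. V. Acyclic orientations.
arXiv:2212.03915, 2022.

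\bibitem{CLS}
C.~Ceballos, J.-P.~Labb\'e, and C.~Stump.
Subword complexes, cluster complexes, and generalized multi-associahedra.
\emph{J. Algebraic Combin.}, 39:17--51, 2014.

\bibitem{DKM}
A.~Dress, J.~H.~Koolen, and V.~Moulton.
On line arrangements in the hyperbolic plane.
\emph{European J. Combin.}, 23:549--557, 2002.

\bibitem{EM}
P.~Eades and B.~McKay.
An algorithm for generating subsets of fixed size with a strong minimal change property.
\emph{Inform. Process. Lett.}, 19:131--133, 1984.

\bibitem{HHMW}
E.~Hartung, H.~P.~Hoang, T.~M\"utze, and A.~Williams.
Combinatorial generation via permutation languages. I. Fundamentals.
\emph{Trans. Amer. Math. Soc.}, 375:2255--2291, 2022.

\bibitem{HN}
F.~Hurtado and M.~Noy.
Graph of triangulations of a convex polygon and tree of triangulations.
\emph{Comput. Geom.}, 13:179--188, 1999.

\bibitem{Jon}
J.~Jonsson.
Generalized triangulations and diagonal-free subsets of stack polyominoes.
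\emph{J. Combin. Theory Ser. A}, 112:117--142, 2005.

\bibitem{Kle}
V.~Klee.
Paths on polyhedra. II.
\emph{Pacific J. Math.}, 17:249--262, 1966.

\bibitem{Luc}
J.~M.~Lucas.
The rotation graph of binary trees is Hamiltonian.
\emph{J. Algorithms}, 8:503--535, 1987.

\bibitem{MP}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
\emph{S\'em. Lothar. Combin.}, 73:B73d, 2015.

\bibitem{Mue}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem{Nak}
T.~Nakamigawa.
A generalization of diagonal flips in a convex polygon.
\emph{Theoret. Comput. Sci.}, 235:271--282, 2000.

\bibitem{PP}
V.~Pilaud and M.~Pocchiola.
Multitriangulations, pseudotriangulations and primitive sorting networks.
\emph{Discrete Comput. Geom.}, 48:142--191, 2012.

\bibitem{PS}
V.~Pilaud and F.~Santos.
Multitriangulations as complexes of star polygons.
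\emph{Discrete Comput. Geom.}, 41:284--317, 2009.

\bibitem{SSW}
C.~D.~Savage, M.~B.~Squire, and D.~B.~West.
Gray code results for acyclic orientations.
\emph{Congr. Numer.}, 96:185--204, 1993.

\bibitem{SW}
D.~Soll and V.~Welker.
Type-$B$ generalized triangulations and determinantal ideals.
\emph{Discrete Math.}, 309:2782--2797, 2009.

\end{thebibliography}

\end{document}
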